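\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Uniqueness of the GJMS operators]{Uniqueness of the GJMS Operators and of the $Q$-curvature by means of Cartan Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\begin{abstract}
Conformal covariance does not determine the GJMS operators $P_{2k}$ or Branson's $Q$-curvature. We prove that, in dimension $n\geq4$, $P_{2k}$ is the only natural conformally covariant operator equal to $\Delta^k$ on Ricci-flat metrics if and only if $2k\leq n+1$. This covers all the GJMS operators in even dimensions. We characterize the $Q$-curvature and the Fefferman--Graham tensor in the same way, and we answer two questions of C.R. Graham. These results come from a bound proved on the conformal Cartan bundle: for $n\geq5$, and modulo the Fefferman--Graham tensor, every polynomial obstruction to being conformally Ricci-flat has degree greater than $n/2$ in the curvature.
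\end{abstract}
\maketitle

\section{Introduction}
A differential operator built from a Riemannian metric is conformally covariant if a rescaling of the metric only multiplies it, on the left and on the right, by powers of the conformal factor. The first examples are the Yamabe and Paneitz operators. In \cite{GJMS}, C.R. Graham, R. Jenne, L. Mason and G. Sparling used the ambient metric of \cite{FG} to obtain such operators $P_{2k}$ with leading part $\Delta^k$. They exist for every $k$ if the dimension $n$ is odd, and for $2k\leq n$ if it is even. This range is optimal \cite{GoH}. In even dimensions the same construction yields T. Branson's $Q$-curvature \cite{Br} and the Fefferman--Graham obstruction tensor $\cO$. We refer to \cite{CG} for a survey.

These objects are defined by a construction, and their transformation laws do not single them out. In dimension four one can add the squared norm of the Weyl tensor to $P_4$ or to $Q$, and the freedom grows with the dimension (see \cite{FH}). They have, however, another property: they can be written with covariant derivatives and the Ricci tensor alone. On a Ricci-flat manifold one has $P_{2k}=\Delta^k$, $Q=0$ and $\cO=0$.

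In the problem list \cite{AIM} of 2003, C.R. Graham asked two questions about even dimensions $n\geq4$, which we paraphrase. Can a nonzero scalar conformal invariant with the homogeneity of $Q$ be written with the Ricci tensor and its derivatives alone? Is $P_n$ the only covariant operator obtained from $\Delta^{n/2}$ by adding lower order terms whose coefficients are of this kind? The answers no and yes would characterize the $Q$-curvature. We know of no earlier solution in all dimensions.

The closest results are the following. In \cite{BEGr,Al}, large classes of conformal invariants and of covariant operators were shown to be ambient contractions. In \cite{GrH}, C.R. Graham and K. Hirachi determined the conformally invariant tensors modulo terms that are at least quadratic in the curvature. This characterizes the linear part of $\cO$. The conformally invariant action for which Einstein metrics are critical was found to be unique in dimension six in \cite{LPP} and in dimension eight in \cite{BR}, where the same conclusion is also stated for all even dimensions. In the opposite direction, A.R. Gover and P. Nurowski \cite{GN} used determinants to build conformally invariant tensors of high degree that vanish on Einstein metrics.

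Our starting point is the method introduced by P. Mathonet and F. Radoux for projectively equivariant quantization \cite{MR}. They lift an operator to the Cartan bundle and expand it in the invariant derivatives of \cite{CSS}. Only the abelian part $\g_1$ of the structure algebra then has to be controlled, and it acts by the formulas of the flat model. They use this to prove that certain operators exist. We use it to prove uniqueness.

If a covariant operator vanishes on Ricci-flat metrics, its coefficients vanish on the whole Cartan bundle of these metrics, and so do their derivatives along $\g_1$. We test the part of degree $r$ of a coefficient on $r$ complex plane waves. At the lowest order, each wave only detects two components of an element of $\g_1$. When $2r\leq n$ the waves can therefore be moved independently, and the problem becomes linear. In this way we show that, for $n\geq5$ and modulo $\cO$, the coefficients have degree greater than $n/2$ (Theorem \ref{degree}).

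It follows that a covariant operator of weight less than $n$, between arbitrary tensor bundles, is determined by its values on Ricci-flat metrics (Theorem \ref{general}). For the GJMS operators we find the exact range in which this holds (Theorem \ref{main}). We finally characterize $Q$ and $\cO$ (Theorem \ref{QO}), and both questions are answered.

\section{Problem setting}
All manifolds have dimension $n\geq4$ and all metrics are Riemannian. The discussion is local, so Ricci-flat metrics are not required to be complete. We write $\delta$ for the Euclidean metric, $\Delta=\nabla^*\nabla$ for the Laplacian, $W$ for the Weyl tensor and $\mathsf P$ for the Schouten tensor. A dot denotes the standard bilinear form of $\R^n$ or $\C^n$.

\subsection{Curvature polynomials}
A \emph{curvature polynomial} is a function $T(g,u)$ of a metric $g$ and of a $g$-orthonormal frame $u$, given by a fixed complex polynomial in the components of the curvature $R$ and of its covariant derivatives. These functions form an algebra $\cR$. We say that $T$ has \emph{weight} $w$ if $T(c^2g,c^{-1}u)=c^{-w}T(g,u)$ for all constants $c>0$. Thus $\nabla^jR$ has weight $j+2$.

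Let $u$ be the standard frame at $0\in\R^n$ and let $g=\delta+h$ with $h(0)=0$. Then $T$ becomes a polynomial in the Taylor coefficients of $h$, and this polynomial determines $T$. We denote by $T_r$ its homogeneous part of degree $r$ in $h$. The \emph{degree} of $T$ is the least $r$ such that $T_r\neq0$, and is infinite for $T=0$. In normal coordinates the Taylor coefficients of $h$ are curvature polynomials. Hence $T$ has degree at least $r$ if and only if it can be written with at least $r$ curvature factors in every term.

\subsection{Covariant operators}
We view tensor fields as equivariant functions on the orthonormal frame bundle. A \emph{natural operator} between two tensor bundles is given by a formula
\[D_gf=\sum_j\langle C_j,\nabla^jf\rangle,\]
where $\nabla^jf$ is the symmetrized covariant derivative and the components of the $C_j$ belong to $\cR$. For $\hat g=e^{2\Upsilon}g$, we identify the two frame bundles by $u\mapsto e^{-\Upsilon}u$. The operator is \emph{covariant of bidegree} $(\lambda,\lambda+d)$ if
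\[D_{\hat g}(e^{-\lambda\Upsilon}f)=e^{-(\lambda+d)\Upsilon}D_gf\]
for all $g$, $\Upsilon$ and $f$. We call $d$ the \emph{weight} of $D$. The coefficient $C_j$ then has weight $d-j$. Similarly, a tensor with components in $\cR$ is a \emph{conformal invariant of weight} $w$ if the rescaling multiplies these components by $e^{-w\Upsilon}$.

\subsection{The objects to be characterized}\label{facts}
We use the following facts from \cite{GJMS,Br,FG,Go,GrH}.
\begin{itemize}
\item For $k\geq1$, with $2k\leq n$ if $n$ is even, $P_{2k}$ is a natural operator on functions, covariant of bidegree $(\frac n2-k,\frac n2+k)$. It equals $\Delta^k$ on Ricci-flat metrics.
\item For $n$ even, $Q$ is a scalar curvature polynomial such that $e^{n\Upsilon}Q_{\hat g}=Q_g+P_n\Upsilon$. It vanishes on Ricci-flat metrics.
\item For $n$ even, $\cO$ is a trace-free symmetric $2$-tensor. It is a conformal invariant of weight $n$ and of degree one, and it vanishes on Einstein metrics. It is a nonzero multiple of the metric gradient of $\int Q$.
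\end{itemize}
The problem is to decide whether the transformation laws, together with the values on Ricci-flat metrics, determine $P_{2k}$, $Q$ and $\cO$.

\section{Conformal Cartan connections}
We collect here what we need about the normal Cartan connection. Details can be found in \cite{CS,CSS}.

\subsection{The Cartan bundle}
The algebra $so(n+1,1)$ has a grading
\[\g_{-1}\oplus\g_0\oplus\g_1\cong\R^n\oplus co(n)\oplus\R^n.\]
Let $M$ be a conformal manifold. A point of its Cartan bundle $\cG$ over $x$ is a pair $(j^1_xg,u)$, where $g$ is in the conformal class and $u$ is a $g$-orthonormal frame at $x$. An element $b\in\g_1$ generates a vertical vector field $b^*$. Its flow replaces $g$ by $e^{2t\Upsilon}g$, where $\Upsilon(x)=0$ and $d\Upsilon(u_i)=b_i$. The normal Cartan connection $\omega$ is an $so(n+1,1)$-valued one-form on $\cG$ that depends only on the conformal class.

\subsection{Invariant differentiation}
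The \emph{invariant derivatives} of a function $F$ on $\cG$ are the Lie derivatives $\nabla^\omega_iF=L_{\omega^{-1}(e_i)}F$, where $(e_i)$ is the standard basis of $\g_{-1}$. We write $(\nabla^\omega)^jF$ for the symmetrized $j$-fold derivative. The relation
\begin{equation}\label{comm}
[A^*,\omega^{-1}(X)]=\omega^{-1}([A,X]),\qquad A\in\g_0\oplus\g_1,\quad X\in\g_{-1},
\end{equation}
on which the computations of \cite{MR} rest, contains no curvature.

A metric $g$ in the class maps its orthonormal frame bundle to $\cG$ by $\sigma_g(u)=(j^1_xg,u)$. The components of $\sigma_g^*\omega$ are given by the solder form, the Levi-Civita connection and the Schouten tensor. This leads to
\begin{equation}\label{scale}
\sigma_g^*(\nabla^\omega_iF)=\nabla_i(\sigma_g^*F)+\sum_l\mathsf P_{il}\,\sigma_g^*(L_{e_l^*}F),
\end{equation}
where $e_l$ now runs over the standard basis of $\g_1$.

\begin{defi}
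We denote by $\cA$ the algebra of those $T\in\cR$ that define functions on the Cartan bundles. This means that $T(e^{2\Upsilon}g,u)=T(g,u)$ whenever $\Upsilon$ and $d\Upsilon$ vanish at the base point of $u$.
\end{defi}

The algebra $\cA$ is graded by the weight and contains the components of all conformal invariants. If $T\in\cA$ has weight $w$, then $L_{b^*}T$ is an element of $\cA$ of weight $w-1$, as one sees by taking $\Upsilon=b\cdot x$ in normal coordinates. By (\ref{scale}), $\nabla^\omega_iT$ is an element of $\cA$ of weight $w+1$.

\begin{defi}
An \emph{obstruction} is an element of $\cA$ that vanishes at every point of $\cG$ whenever the conformal class contains a Ricci-flat metric. We denote the set of obstructions by $\cI$. For $n$ even, $\cI_0$ is the ideal of $\cA$ generated by the components of $\cO$ and their iterated invariant derivatives. For $n$ odd, we set $\cI_0=0$.
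\end{defi}

The set $\cI$ is a graded ideal, stable under $L_{b^*}$ and $\nabla^\omega_i$. It contains the components of every conformal invariant that vanishes on Ricci-flat metrics. In particular $\cI_0\subset\cI$.

\subsection{Lift of covariant operators}
Let $D$ be covariant of bidegree $(\lambda,\lambda+d)$. We let its argument $f$ change by the factor $e^{-\lambda\Upsilon}$ with the metric. The components of $f$ and of $Df$ are then functions on $\cG$, which are $CO(n)$-equivariant and are killed by $\g_1$.

\begin{prop}\label{lift}
There is a unique expansion
\[Df=\sum_j\langle S_j,(\nabla^\omega)^jf\rangle\]
on $\cG$. The components of $S_j$ belong to $\cA$ and have weight $d-j$. If $D$ vanishes on Ricci-flat metrics, they are obstructions.
\end{prop}
\begin{proof}
By (\ref{comm}), $L_{b^*}$ maps a $j$-fold invariant derivative of $f$ to a combination of $(j-1)$-fold ones with constant coefficients. An induction using (\ref{scale}) then gives
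\[\sigma_g^*(\nabla^\omega)^jf=\nabla^jf+\sum_{i<j}\langle E_{ji},\nabla^if\rangle,\]
where $E_{ji}$ has components in $\cR$ of weight $j-i$. This system is triangular. At each point of $\cG$, the $(\nabla^\omega)^jf$ are therefore linear coordinates on the jets of $f$, and the $S_j$ exist and are unique. Inverting the system shows that $\sigma_g^*S_j$ has components in $\cR$ of weight $d-j$.

If $D_g=0$ for one metric of the class, then $Df$ is zero on the whole of $\cG$ for every $f$. By uniqueness, so are the $S_j$.
\end{proof}

\section{The leading term of an obstruction}
\subsection{The action of $\g_1$}
For $\xi,z\in\C^n$, we consider the plane wave
\[h_{\xi,z}=e^{\xi\cdot x}\,z\otimes z.\]
A linear form $\phi$ in finitely many Taylor coefficients of a symmetric $2$-tensor $h$ is determined by the polynomial $\phi(\xi,z)=\phi(h_{\xi,z})$, which is homogeneous quadratic in $z$. Every such polynomial occurs.

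Let $\cW$ be the space of linear forms that vanish on all tensors $L_Y\delta+\Upsilon\delta$, where $Y$ is a vector field and $\Upsilon$ a function. It is defined by the equations
\begin{equation}\label{TT}
(\xi\cdot\partial_z)\phi=0,\qquad(\partial_z\cdot\partial_z)\phi=0.
\end{equation}
We denote by $\cW_w$ its part of degree $w$ in $\xi$. Every $h$ of degree at most one in $x$ has the form $L_Y\delta$, so $\cW_0=\cW_1=0$. The space $\cW_2$ consists of the polynomials $U(\xi,z,\xi,z)$, where $U$ is a complex algebraic Weyl tensor. It is irreducible under $O(n)$.

For $b\in\R^n$, the field $X_b=(b\cdot x)x-\frac12(x\cdot x)b$ satisfies $L_{X_b}\delta=2(b\cdot x)\delta$. We set
\[b\star h=L_{X_b}h-2(b\cdot x)h.\]
This is the Lie derivative of $h$ as a density-valued tensor. The $X_b$ commute, hence so do the operators $b\,\star$. These operators preserve the space of tensors $L_Y\delta+\Upsilon\delta$, because
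\[b\star L_Y\delta=L_{[X_b,Y]}\delta+2(b\cdot Y)\delta,\qquad b\star(\Upsilon\delta)=(X_b\Upsilon)\delta.\]
Their transposes $K_b$ are thus commuting operators on $\cW$. One has
\[b\star h_{\xi,z}=\Big(X_b\cdot\xi+\big((z\cdot x)b-(b\cdot z)x\big)\cdot\partial_z\Big)h_{\xi,z},\]
and $x_ih_{\xi,z}=\partial_{\xi_i}h_{\xi,z}$. With $\Box=\partial_\xi\cdot\partial_\xi$ and $\mathrm{div}=\partial_\xi\cdot\partial_z$, we obtain
\begin{equation}\label{K}
K_b=(\xi\cdot\partial_\xi)(b\cdot\partial_\xi)+(z\cdot\partial_\xi)(b\cdot\partial_z)-\tfrac12(b\cdot\xi)\Box-(b\cdot z)\,\mathrm{div}.
\end{equation}
We use this formula for complex $b$ as well. This way of writing the action of $\g_1$ is that of the F-method \cite{KOSS}.

By polarization, we view the symmetric power $S^r\cW$ inside $\cW^{\otimes r}$, whose elements are polynomials in $r$ pairs $(\xi_i,z_i)$. We write $K_b^{(i)}$ for the action on the $i$-th factor, and $K_b=\sum_iK_b^{(i)}$.

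\begin{prop}\label{leading}
Let $T\in\cA$ have degree at least $r$. Then $T_r\in S^r\cW$, the degree of $L_{b^*}T$ is at least $r$, and
\[(L_{b^*}T)_r=-K_bT_r.\]
If $T$ has weight $w$ and $T_r\neq0$, then $2r\leq w$, and equality forces $T_r\in S^r\cW_2$.
\end{prop}
\begin{proof}
Let $dT_g$ be the differential of $T$ at $g=\delta+h$. If $Y$ and $\Upsilon$ are $O(|x|^2)$, then $dT_g(L_Yg+\Upsilon g)=0$, by naturality and by the definition of $\cA$. The part of degree $r-1$ of this identity says that $T_r$ is invariant under the translations of $h$ by $L_Y\delta+\Upsilon\delta$. Linear functions $\Upsilon$ are covered by $Y=X_b$, and constant tensors do not occur since $h(0)=0$. Hence $T_r\in S^r\cW$.

Next, $L_{X_b}g=2(b\cdot x)g+b\star h$ and $dT_g(L_{X_b}g)=0$. Therefore
\[L_{b^*}T=dT_g\big(2(b\cdot x)g\big)=-dT_g(b\star h).\]
As $b\star h$ is linear in $h$, this gives the claims about $L_{b^*}T$. Finally, $w$ is the total degree of $T_r$ in $\xi_1,\ldots,\xi_r$, and each factor contributes at least $2$.
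\end{proof}

\begin{lem}\label{linear}
If $T\in\cA$ has positive weight, then $(\nabla^\omega_iT)_1=\xi_iT_1$. Every element of $\cW_w$ equals $T_1$ for some $T\in\cA$ of weight $w$.
\end{lem}
\begin{proof}
The last term of (\ref{scale}) has degree at least two, and the linearization of $\nabla_i$ is $\partial/\partial x_i$. This gives the first claim.

The linear parts of the components of $W$ span $\cW_2$. It remains to see that $\cW=\C[\xi]\,\cW_2$. By duality in each degree, this is the linearized Weyl--Schouten theorem: a polynomial $h$ with zero linearized Weyl tensor has the form $L_Y\delta+\Upsilon\delta$. We recall the argument. Since $n\geq4$, the Bianchi identity shows that the derivative of the linearized Schouten tensor is totally symmetric. That tensor is then a Hessian, and we can remove it by subtracting some $\Upsilon\delta$ from $h$. The remaining tensor has zero linearized curvature, so it equals $L_Y\delta$ by Saint-Venant's theorem.
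\end{proof}

\subsection{Ricci-flat plane waves}
Let $\Gamma$ be the set of pairs of linearly independent vectors $\xi,z\in\C^n$ such that
\[\xi\cdot\xi=\xi\cdot z=z\cdot z=0.\]
These three equations have independent differentials on $\Gamma$, so $\Gamma$ is a complex manifold.

\begin{lem}\label{planes}
\begin{enumerate}
\item An element of $\cW_2^{\otimes r}$ that vanishes on $\Gamma^r$ is zero.
\item For $r\geq2$, the space $\C^{2r}$ is a direct sum of $r$ totally isotropic planes.
\item Suppose that $r=1$, or that $n\geq5$ and $2r\leq n$. Then the vectors $\xi_1,z_1,\ldots,\xi_r,z_r$ are linearly independent on a dense subset of $\Gamma^r$.
\end{enumerate}
\end{lem}
\begin{proof}
For $(\xi,z)\in\Gamma$, the tensor $(\xi\wedge z)^{\otimes2}$ is a nonzero algebraic Weyl tensor. By irreducibility, these tensors span the space of Weyl tensors. This proves (1) for $r=1$, and the general case follows by taking tensor products.

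For (2), choose a basis $v_1,\ldots,v_r,v'_1,\ldots,v'_r$ whose only nonzero products are $v_i\cdot v'_i=1$. Take the planes spanned by $v_i$ and $v'_{i+1}$, with indices modulo $r$.

Claim (3) is trivial for $r=1$. By Witt's theorem, $O(n,\C)$ is transitive on $\Gamma$. If $n\geq5$, some non-isotropic vector is orthogonal to $\xi$ and $z$, so the stabilizer of $(\xi,z)$ contains a reflection. Thus $SO(n,\C)$ is transitive and $\Gamma^r$ is connected. Linear dependence defines an analytic subset of $\Gamma^r$, which is proper by (2). Its complement is dense.
\end{proof}

The next result rests on the local solvability of the Einstein equations in the analytic category (see \cite{Ga,Ko}).

\begin{prop}\label{waves}
If $T\in\cI$ has degree at least $r$, then $T_r$ vanishes on $\Gamma^r$.
\end{prop}
\begin{proof}
Let $h$ be a real analytic solution, near $0$, of the linearization at $\delta$ of the equation $\mathrm{Ric}=0$. We show that $T_r(h)=0$. Since $T_r\in S^r\cW$, we may add a tensor $L_Y\delta$ to $h$. We can thus assume that $h(0)=0$ and that $h_{in}=0$ for all $i$.

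Put $s=x_n$ and consider metrics $ds^2+\gamma_s$. The equations $\mathrm{Ric}_{ij}=0$, $i,j<n$, form a Cauchy--Kovalevskaya system of second order in $s$. By the Bianchi identity, an analytic solution is Ricci-flat as soon as its data on $s=0$ satisfy the Gauss--Codazzi constraints
\[\mathrm{Scal}_\gamma=(\mathrm{tr}\,\kappa)^2-|\kappa|^2,\qquad\nabla_i\pi^{ij}=0.\]
Here $\kappa=\frac12\partial_s\gamma$, and $\pi$ is the tensor $\kappa-(\mathrm{tr}\,\kappa)\gamma$ with raised indices, which determines $\kappa$.

Let $(h_0,\pi_0)$ be the linearized data of $h$. We look for data of the form
\[\gamma=e^{2v}(\delta+th_0),\qquad\pi=t\pi_0+\eta,\]
where $\eta$ is symmetric and $\eta^{ij}=0$ for $i,j>1$. The constraints can be solved for $\partial_1^2v$ and $\partial_1\eta^{1j}$. They form a Cauchy--Kovalevskaya system in the variable $x_1$, analytic in the parameter $t$. We take the solution with $v=\partial_1v=0$ and $\eta=0$ on $x_1=0$. Since $(h_0,\pi_0)$ satisfies the linearized constraints, uniqueness shows that $v$ and $\eta$ are $O(t^2)$.

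We now solve in the variable $s$ and obtain Ricci-flat metrics $g_t$, analytic in $(x,t)$, with $g_t(0)=\delta$. Uniqueness for the linearized system gives $g_t=\delta+th+O(t^2)$. Hence
\[0=T(g_t)=t^rT_r(h)+O(t^{r+1}),\]
and $T_r(h)=0$.

The polarization of $T_r$ therefore vanishes on all $r$-tuples of complex analytic solutions. For $(\xi,z)\in\Gamma$, the wave $h_{\xi,z}$ is harmonic, trace-free and divergence-free, so it is such a solution.
\end{proof}

\subsection{The linear case}
We introduce the space
\[\cN=\{\phi\in\cW:\ K_b^j\phi\text{ vanishes on }\Gamma\text{ for all }b\in\C^n\text{ and }j\geq0\}.\]
It is graded and $O(n)$-invariant. Differentiating with respect to $b$ shows that it is stable under every $K_c$. By Propositions \ref{leading} and \ref{waves}, it contains $T_1$ for every obstruction $T$.

The following description could be deduced from the structure of generalized Verma modules \cite{BC}, as in \cite{GrH}. We give a direct proof.

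\begin{prop}\label{N}
If $n$ is odd, then $\cN=0$. If $n$ is even, every element of $\cN$ is a combination, with coefficients in $\C[\xi]$, of the linear parts of the components of $\cO$.
\end{prop}
\begin{proof}
Write $K_i=K_{e_i}$. For $\phi\in\cW_w$, equations (\ref{TT}) and (\ref{K}) give
\begin{align}
\sum_i\partial_{z_i}K_i\phi&=(w-n)\,\mathrm{div}\,\phi,\qquad
\sum_i\partial_{\xi_i}K_i\phi=\tfrac12(w-n)\Box\phi,\label{contr}\\
\sum_i\xi_iK_i\phi&=(w-2)(w+1)\phi-\tfrac12(\xi\cdot\xi)\Box\phi-(\xi\cdot z)\,\mathrm{div}\,\phi.\label{euler}
\end{align}
The Casimir operator of $so(n)$ acts on $\cW_w$ by
\[\mathrm{Cas}=w(w+n-2)+2n-4-(\xi\cdot\xi)\Box-2(\xi\cdot z)\,\mathrm{div}.\]
So (\ref{euler}) also reads
\begin{equation}\label{cas}
2\sum_i\xi_iK_i=\mathrm{Cas}-2n+w(w-n).
\end{equation}

We first bound $\mathrm{Cas}$. Restriction to real unit vectors $\xi$ embeds $\cW_w$ in the space of complex trace-free symmetric $2$-tensor fields on $S^{n-1}$. By Frobenius reciprocity and the branching rule from $SO(n)$ to $SO(n-1)$, an irreducible representation occurs at most once in that space, and its highest weight $\mu$ satisfies $\mu_1\geq2$. The eigenvalue of $\mathrm{Cas}$ is $\sum_i\mu_i(\mu_i+n-2i)$. It is therefore at least $2n$, with equality only for $\mu=(2,0,\ldots,0)$. The corresponding fields are the trace-free tangential parts of constant symmetric tensors. They are even in $\xi$, so they can only come from $\cW_w$ if $w$ is even.

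Suppose that $\cN\neq0$, and let $\phi\neq0$ be an element of its lowest degree $w$. Then $K_i\phi=0$ for all $i$, and $w>2$ by Lemma \ref{planes}. If $w\neq n$, then (\ref{contr}) gives $\mathrm{div}\,\phi=\Box\phi=0$, and (\ref{euler}) gives $\phi=0$. Hence $w=n$, and $\mathrm{Cas}\,\phi=2n\phi$ by (\ref{cas}). It follows that $n$ is even and that $\cN_n$ is irreducible. The linear parts of the components of $\cO$ span a nonzero invariant subspace of $\cN_n$, so they span $\cN_n$.

For $w>n$, the right hand side of (\ref{cas}) preserves $\cN_w$ and has positive eigenvalues. Thus $\cN_w\subset\sum_i\xi_i\cN_{w-1}$, and we conclude by induction.
\end{proof}

\subsection{Separation of the factors}
The algebra $\g_1$ acts on all the factors of a leading term at once. We now show that, in low degree, it can be made to act on each of them separately.

\begin{lem}\label{tangent}
Let $\psi$ be a polynomial that vanishes on $\Gamma$. If $(\xi,z)\in\Gamma$ and $c\cdot\xi=c\cdot z=0$, then $(K_c\psi)(\xi,z)=0$.
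\end{lem}
\begin{proof}
Let $\Pi$ be the plane spanned by $\xi$ and $z$. Every basis of $\Pi$ is a point of $\Gamma$ at which the vectors $(c,0)$ and $(0,c)$ are tangent to $\Gamma$. So $(c\cdot\partial_\xi)\psi$ and $(c\cdot\partial_z)\psi$ vanish on $\Pi\times\Pi$. The fields $\xi\cdot\partial_\xi$ and $z\cdot\partial_\xi$ are tangent to $\Pi\times\Pi$. The first two terms of (\ref{K}) thus give zero at $(\xi,z)$. The other two contain the factors $c\cdot\xi$ and $c\cdot z$.
\end{proof}

\begin{prop}\label{separation}
Suppose that $r=1$, or that $n\geq5$ and $2\leq2r\leq n$. Let $\Phi\in S^r\cW$ be such that $K_b^j\Phi$ vanishes on $\Gamma^r$ for all $b\in\C^n$ and $j\geq0$. Then $\Phi\in\cN\cdot S^{r-1}\cW$.
\end{prop}
\begin{proof}
For $b_1,\ldots,b_r\in\C^n$ and $p\in\Gamma^r$, we set
\[F_j(b_1,\ldots,b_r;p)=\Big(\big(K^{(1)}_{b_1}+\cdots+K^{(r)}_{b_r}\big)^j\Phi\Big)(p).\]
By hypothesis $F_j(b,\ldots,b;p)=0$. We prove by induction that $F_j=0$. This is clear for $j=0$.

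Assume that $F_{j-1}=0$. Then $\Psi=(\sum_iK^{(i)}_{b_i})^{j-1}\Phi$ vanishes on $\Gamma^r$. Since all the operators commute, the derivative of $F_j$ with respect to $b_i$ in a direction $c$ is $j(K_c^{(i)}\Psi)(p)$. By Lemma \ref{tangent}, applied to the $i$-th pair of variables, it is zero when $c\cdot\xi_i=c\cdot z_i=0$. For fixed $p$, the value of $F_j$ therefore depends only on the $2r$ numbers $b_i\cdot\xi_i$ and $b_i\cdot z_i$.

Suppose that the $2r$ vectors that make up $p$ are linearly independent. Then there is one vector $b$ such that
\[b\cdot\xi_i=b_i\cdot\xi_i,\qquad b\cdot z_i=b_i\cdot z_i,\qquad i=1,\ldots,r,\]
and so $F_j(b_1,\ldots,b_r;p)=F_j(b,\ldots,b;p)=0$. These points $p$ are dense by Lemma \ref{planes}. Hence $F_j=0$.

Now let $e$ send $\phi\in\cW$ to the function $(b,\xi,z)\mapsto(\exp(K_b)\phi)(\xi,z)$ on $\C^n\times\Gamma$. The series is finite because $K_b$ lowers the degree in $\xi$, and the kernel of $e$ is $\cN$. We have shown that $e^{\otimes r}\Phi=0$. So $\Phi$ is a sum of tensor products with at least one factor in $\cN$, and it remains to symmetrize.
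\end{proof}

\section{Uniqueness of the covariant operators}
\subsection{The degree of an obstruction}

\begin{thm}\label{degree}
If $n\geq5$, every obstruction is the sum of an element of $\cI_0$ and of an obstruction of degree greater than $n/2$.
\end{thm}
\begin{proof}
Let $T$ be an obstruction of weight $w$ and of degree $r\leq n/2$. We have $r\geq1$ since $\delta$ is Ricci-flat. For real $b$, the function $L_{b^*}^jT$ is an obstruction. By Proposition \ref{leading}, its degree is at least $r$ and its part of degree $r$ is $(-K_b)^jT_r$. By Proposition \ref{waves}, $K_b^jT_r$ vanishes on $\Gamma^r$. This condition is polynomial in $b$, so it also holds for complex $b$. Proposition \ref{separation} then gives $T_r\in\cN\cdot S^{r-1}\cW$.

By Proposition \ref{N} and Lemma \ref{linear}, each homogeneous element of $\cN$ is the linear part of an element of $\cI_0$ of the same weight. Each homogeneous element of $\cW$ is likewise the linear part of an element of $\cA$. Taking sums of products, we find $T'\in\cI_0$ of weight $w$ and degree $r$ such that $T'_r=T_r$. The obstruction $T-T'$ has degree greater than $r$. We repeat this step until the degree exceeds $n/2$.
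\end{proof}

\begin{prop}\label{low}
Let $n\geq4$ and let $T$ be an obstruction of weight $w$.
\begin{enumerate}
\item If $w<n$, or if $n$ is odd and $w\leq n+1$, then $T=0$.
\item If $n$ is even and $w=n$, then $T$ is a linear combination of the components of $\cO$.
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to show that $T\in\cI_0$. The step of the previous proof also applies when $n=4$ and $r=1$. After applying it as often as possible, we are left with zero or with an obstruction $T$ whose degree $r$ is outside its range. Since $2r\leq w$, the second case requires $n=w=2r=4$, or $n$ odd and $w=2r=n+1$. In both situations $T_r\in S^r\cW_2$. Proposition \ref{waves} and Lemma \ref{planes} then give $T_r=0$, a contradiction.
\end{proof}

\subsection{An obstruction in odd dimensions}
The bound of Theorem \ref{degree} is attained when $n$ is odd. Our example is of determinantal type, like those of \cite{GN}.

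\begin{prop}\label{J}
Let $n=2m-1\geq5$. There is a nonzero real scalar conformal invariant $J$ of weight $n+3$ and of degree $m$ that vanishes on all Einstein metrics.
\end{prop}
\begin{proof}
We use the following description of the ambient curvature \cite[Chapter 6]{FG}. For $n\geq5$, a metric and an orthonormal frame determine an algebraic curvature tensor $\tilde R$ on $E=\R^n\oplus\R e_\infty$. Its components $\tilde R_{ijkl}$ are those of $W$. Its components $\tilde R_{\infty jkl}$ and $\tilde R_{\infty jk\infty}$ are nonzero constant multiples of those of the Cotton tensor $C$ and of the Bach tensor $B$. A rescaling with $\Upsilon(x)=0$ transforms $\tilde R$ by the linear map that fixes $\R^n$ and sends $e_\infty$ to $e_\infty-\mathrm{grad}\,\Upsilon$.

Let $\epsilon$ be the alternating symbol of $E$, which has dimension $2m$. Summing over repeated indices, we set
\[J=\epsilon^{A_1\ldots A_{2m}}\epsilon^{B_1\ldots B_{2m}}\,\tilde R_{A_1A_2B_1B_2}\cdots\tilde R_{A_{2m-1}A_{2m}B_{2m-1}B_{2m}}.\]
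The above linear map has determinant one, so $J$ is a conformal invariant. Every term contains the index $\infty$ exactly twice. Hence $J$ has weight $2m+2$, and it vanishes when $C=B=0$, in particular on Einstein metrics.

The terms of $J$ that contain $B$ add up to a nonzero multiple of $B_{ij}H^{ij}(W)$, where
\[H^{ij}(W)=\epsilon^{ia_1\ldots a_{n-1}}\epsilon^{jb_1\ldots b_{n-1}}\,W_{a_1a_2b_1b_2}\cdots W_{a_{n-2}a_{n-1}b_{n-2}b_{n-1}}\]
and $\epsilon$ is now the symbol of $\R^n$. By Lemma \ref{planes}, $\C^{n-1}$ is the direct sum of $m-1$ totally isotropic planes with bases $(\xi_l,z_l)$. For the Weyl tensor $\sum_l(\xi_l\wedge z_l)^{\otimes2}$, the tensor $H$ is a nonzero multiple of $e_n\otimes e_n$. The trace-free part of $H(W)$ is thus a nonzero polynomial, and it is nonzero for some real $W$.

The quadratic terms of $h$ can give any value to the linearized Weyl tensor at $0$. The quartic terms can give any trace-free symmetric value to the linearized Bach tensor, and they do not affect $W$ and $C$ at $0$. Hence $J_m\neq0$.
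\end{proof}

\subsection{The main results}
We begin with operators between arbitrary tensor bundles.

\begin{thm}\label{general}
Let $D$ and $D'$ be natural covariant operators between the same bundles, with the same bidegree and of weight $d$. Suppose that they agree on all Ricci-flat metrics. If $d<n$, or if $n$ is odd and $d\leq n+1$, then $D=D'$. If $n$ is even and $d=n$, then $D-D'$ has order zero and its coefficients are linear combinations of the components of $\cO$.
\end{thm}
\begin{proof}
By Proposition \ref{lift}, the components of the coefficient $S_j$ of $D-D'$ are obstructions of weight $d-j$. We apply Proposition \ref{low} to them.
\end{proof}

\begin{thm}\label{main}
Let $n\geq4$ and $k\geq1$, with $2k\leq n$ if $n$ is even. The operator $P_{2k}$ is the only natural operator on functions that is covariant of bidegree $(\frac n2-k,\frac n2+k)$ and equals $\Delta^k$ on Ricci-flat metrics if and only if
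\[2k\leq n+1.\]
In the remaining cases, there is another such operator that has the same leading part as $P_{2k}$ and agrees with it on all Einstein metrics.
\end{thm}
\begin{proof}
Let $2k\leq n+1$ and let $D$ be such an operator. Theorem \ref{general} gives $D=P_{2k}$, except possibly when $2k=n$. In that case $D-P_n$ is the multiplication by a rotation invariant linear combination of the components of $\cO$. Such a combination is a multiple of the trace of $\cO$, which is zero.

In the remaining cases $n$ is odd and $2k=n+3+2j$ with $j\geq0$. We use the tractor operator $\mathbb D$ of \cite{BEGo}. It is conformally invariant and maps tractor fields of density weight $\mu$ to tractor fields of density weight $\mu-1$ with one more index. In the notation of \cite[Section 2]{GoH},
\[\mathbb D_Af=\mu(n+2\mu-2)Y_Af+(n+2\mu-2)Z_A^i\nabla_if-X_A(\nabla^i\nabla_i+\mu\,\mathsf P^i_i)f,\]
where $X^AY_A=1$ and $X^AZ_A^i=X^AX_A=0$. The invariant $J$ of Proposition \ref{J} has density weight $-n-3$. For $f$ of density weight $k-\frac n2$, we set
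\[Gf=(\mathbb D^{A_1}\cdots\mathbb D^{A_j}J)\,(\mathbb D_{A_1}\cdots\mathbb D_{A_j}f).\]
This operator is natural, has the bidegree of $P_{2k}$, and vanishes on Einstein metrics.

The part of order $2j$ of the second factor is $X_{A_1}\cdots X_{A_j}\Delta^jf$. The leading part of $G$ is therefore
\[\prod_{i=0}^{j-1}\mu_i(n+2\mu_i-2)\;J\,\Delta^j,\qquad\mu_i=-n-3-i.\]
None of these factors is zero, so $G\neq0$. Since $2j<2k$, the operator $P_{2k}+G$ has the required properties.
\end{proof}

\noindent\textbf{Remarks:}
\begin{itemize}
\item An operator of the form $\Delta^{n/2}$ plus terms that each contain the Ricci tensor or one of its derivatives equals $\Delta^{n/2}$ on Ricci-flat metrics. Theorem \ref{main} thus answers the second question of the introduction positively.
\item In that question the order of the derivatives in the leading term matters. By the Ricci identity, $Af=W_{ijk}{}^l\nabla_lf$ can be written with $\nabla\nabla\nabla f$ and the Ricci tensor. For $n=6$, the operator $A^*A$ has order two and is covariant of bidegree $(0,6)$. So $P_6+A^*A$ would be a second solution if $\Delta^3f$ could be replaced by any combination of contractions of six derivatives of $f$.
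\item The formal adjoint of $P_{2k}$ satisfies the conditions of Theorem \ref{main}. For $2k\leq n+1$, we recover the self-adjointness proved in \cite{GZ}.
\item For $n=4$ the manifold $\Gamma$ has two components, and isotropic planes from different components meet in a line. The argument of Proposition \ref{separation} then fails for $r=2$. There is indeed a quadratic obstruction of weight five in this dimension, the Eastwood--Dighton tensor (see \cite{BM}).
\end{itemize}

We end with the objects that are special to even dimensions. The first statement below answers the first question of the introduction negatively.

\begin{thm}\label{QO}
Let $n\geq4$ be even.
\begin{enumerate}
\item A scalar conformal invariant of weight at most $n$ that vanishes on Ricci-flat metrics is zero.
\item Let $Q'$ be a scalar curvature polynomial and $P'$ a natural operator on functions such that $e^{n\Upsilon}Q'_{\hat g}=Q'_g+P'_g\Upsilon$ for all $g$ and $\Upsilon$. If $Q'=0$ and $P'=\Delta^{n/2}$ on Ricci-flat metrics, then $P'=P_n$ and $Q'=Q$.
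\item A symmetric $2$-tensor that is a conformal invariant of weight $n$ and vanishes on Ricci-flat metrics is a constant multiple of $\cO$.
\end{enumerate}
\end{thm}
\begin{proof}
In (1) and (3), the components of the invariant are obstructions. By Proposition \ref{low}, the invariant is zero or is the image of $\cO$ under a constant equivariant linear map. Both claims follow from Schur's lemma.

For (2), we rescale $g$ by $e^{2(\Upsilon+f)}$, first in one step and then in two. Comparing the results gives $e^{n\Upsilon}P'_{\hat g}f=P'_gf$. So $P'$ is covariant of bidegree $(0,n)$, and $P'=P_n$ by Theorem \ref{main}. Then $Q'-Q$ is a scalar conformal invariant of weight $n$ that vanishes on Ricci-flat metrics. It is zero by (1).
\end{proof}

In particular, suppose that a scalar curvature polynomial of weight $n$ has a conformally invariant integral, and that Ricci-flat metrics satisfy its Euler--Lagrange equations. By (3), its gradient is a multiple of $\cO$. The integral is then a multiple of $\int Q$ plus a term independent of the metric, as in \cite{LPP,BR}.

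\begin{thebibliography}{99}
\bibitem{Al} S. Alexakis, On conformally invariant differential operators in odd dimensions, \emph{Proc. Natl. Acad. Sci. USA} 100 (2003).
\bibitem{AIM} American Institute of Mathematics, Open problems from the workshop \emph{Conformal structure in geometry, analysis, and physics}, Palo Alto, 2003.
\bibitem{BEGo} T.N. Bailey, M.G. Eastwood and A.R. Gover, Thomas's structure bundle for conformal, projective and related structures, \emph{Rocky Mountain J. Math.} 24 (1994).
\bibitem{BEGr} T.N. Bailey, M.G. Eastwood and C.R. Graham, Invariant theory for conformal and CR geometry, \emph{Ann. of Math.} 139 (1994).
\bibitem{BM} R.J. Baston and L.J. Mason, Conformal gravity, the Einstein equations and spaces of complex null geodesics, \emph{Classical Quantum Gravity} 4 (1987).
\bibitem{BC} B.D. Boe and D.H. Collingwood, A comparison theory for the structure of induced representations, \emph{J. Algebra} 94 (1985).
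\bibitem{BR} N. Boulanger and D. Rovere, 8D conformal gravity with Einstein sector, and its relation to the $Q$-curvature, preprint, 2025.
\bibitem{Br} T.P. Branson, Sharp inequalities, the functional determinant, and the complementary series, \emph{Trans. Amer. Math. Soc.} 347 (1995).
\bibitem{CS} A. \v Cap and J. Slov\'ak, \emph{Parabolic Geometries I}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.
\bibitem{CSS} A. \v Cap, J. Slov\'ak and V. Sou\v cek, Invariant operators on manifolds with almost Hermitian symmetric structures, I. Invariant differentiation, \emph{Acta Math. Univ. Comenian.} 66 (1997).
\bibitem{CG} J.S. Case and A.R. Gover, The GJMS operators in geometry, analysis, and physics, arXiv:2509.16047.
\bibitem{FG} C. Fefferman and C.R. Graham, \emph{The Ambient Metric}, Ann. of Math. Stud. 178, Princeton Univ. Press, 2012.
\bibitem{FH} C. Fefferman and K. Hirachi, Ambient metric construction of $Q$-curvature in conformal and CR geometries, \emph{Math. Res. Lett.} 10 (2003).
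\bibitem{Ga} J. Gasqui, Sur la r\'esolubilit\'e locale des \'equations d'Einstein, \emph{Compositio Math.} 47 (1982).
\bibitem{Go} A.R. Gover, Laplacian operators and $Q$-curvature on conformally Einstein manifolds, \emph{Math. Ann.} 336 (2006).
\bibitem{GoH} A.R. Gover and K. Hirachi, Conformally invariant powers of the Laplacian: a complete non-existence theorem, \emph{J. Amer. Math. Soc.} 17 (2004).
\bibitem{GN} A.R. Gover and P. Nurowski, Obstructions to conformally Einstein metrics in $n$ dimensions, \emph{J. Geom. Phys.} 56 (2006).
\bibitem{GrH} C.R. Graham and K. Hirachi, The ambient obstruction tensor and $Q$-curvature, in \emph{AdS/CFT Correspondence: Einstein Metrics and their Conformal Boundaries}, Eur. Math. Soc., 2005.
\bibitem{GJMS} C.R. Graham, R. Jenne, L.J. Mason and G.A.J. Sparling, Conformally invariant powers of the Laplacian, I: Existence, \emph{J. London Math. Soc.} 46 (1992).
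\bibitem{GZ} C.R. Graham and M. Zworski, Scattering matrix in conformal geometry, \emph{Invent. Math.} 152 (2003).
\bibitem{KOSS} T. Kobayashi, B. \O rsted, P. Somberg and V. Sou\v cek, Branching laws for Verma modules and applications in parabolic geometry. I, \emph{Adv. Math.} 285 (2015).
\bibitem{Ko} N. Koiso, Hypersurfaces of Einstein manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981).
\bibitem{LPP} H. L\"u, Y. Pang and C.N. Pope, Conformal gravity and extensions of critical gravity, \emph{Phys. Rev. D} 84 (2011).
\bibitem{MR} P. Mathonet and F. Radoux, Natural and projectively equivariant quantizations by means of Cartan connections, arXiv:math/0606554.
\end{thebibliography}
\end{document}
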